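\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\divrg}{\mathrm{div}\,}

\begin{document}
\title[Unique continuation by energy estimates]{Strong unique continuation in the plane\\ by energy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short real-variable proof of Alessandrini's strong unique continuation theorem for planar divergence form equations with a measurable, non-symmetric principal part and unbounded lower order terms. The proof uses neither quasiconformal mappings nor elliptic regularity theory.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\mathbb{R}^2$ be bounded, open and connected, and let $u\in W^{1,2}(\Omega)$ be a weak solution of
\begin{equation}\label{eq}
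Lu:=-\divrg(A\nabla u+uB)+C\cdot\nabla u+du=0 .
\end{equation}
All functions are real, and the coefficients are defined on the whole plane. The measurable matrix $A$ need not be symmetric. We require, for some $K\ge1$, that almost everywhere
\begin{equation}\label{ell}
A\xi\cdot\xi\ge K^{-1}|\xi|^2,\qquad A^{-1}\xi\cdot\xi\ge K^{-1}|\xi|^2\qquad(\xi\in\mathbb{R}^2).
\end{equation}
The second inequality, applied to $A\xi$, gives $|A\xi|\le K|\xi|$. Of the remaining coefficients we require, for some $q>2$, that
\begin{equation}\label{lot}
B,C\in L^q(\mathbb{R}^2;\mathbb{R}^2),\qquad d\in L^{q/2}(\mathbb{R}^2).
\end{equation}
Call a function $g$ \emph{flat} at $x_0$ if $\int_{|x-x_0|<r}|g|=O(r^N)$ as $r\to0$, for every $N$. Vanishing to infinite order, pointwise or in the $L^2$ sense, implies flatness. Our purpose is to give an elementary proof of the main result of \cite{A}.

\begin{theorem}[Alessandrini]\label{main}
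Assume \eqref{ell} and \eqref{lot}. If a weak solution $u$ of \eqref{eq} is flat at a point of $\Omega$, then $u=0$ in $\Omega$.
\end{theorem}

When $A$ is only measurable, the established route to such results is the representation theorem of Bers and Nirenberg \cite{BN} and Bojarski \cite{Bo}. It writes a solution of a Beltrami system as $e^sF(\chi)$, with $F$ holomorphic and $\chi$ quasiconformal, and it depends on the existence and distortion theory of quasiconformal mappings. Alessandrini and Magnanini \cite{AM} applied it to equations without lower order terms, and Schulz \cite{S} to symmetric $A$ with bounded lower order terms. In \cite{A} the general equation is brought within its reach by two positive multipliers, both constructed from the $L^p$ estimates of Meyers \cite{Me}.

Davey and Wang \cite[Section 5]{DW}, developing the method of Kenig, Silvestre and Wang \cite{KSW}, made the reduction with a single multiplier, a positive solution of the adjoint equation. They also proved strong unique continuation when $C=0$, $d=0$ and $B\in L^2$. Their treatment of the general equation, which is quantitative, uses Green's function bounds, Meyers' estimates and, again, Beltrami systems.

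We keep the adjoint multiplier of \cite{DW} and the stream function of \cite{AM}, but we dispense with the representation theorem. Its place is taken by Theorem \ref{small}, which says that the map $f$ formed by $u$ and its conjugate satisfies $|\{|f|\le\varepsilon\}|\le c\,\varepsilon^\alpha$. This is proved by inserting two test functions into one energy inequality. The argument needs only square integrable lower order terms. Hence the multiplier need not be bounded or continuous, and Meyers' estimates disappear as well. The results we quote are the Lax--Milgram lemma and textbook facts on Sobolev spaces, including Trudinger's inequality.

The individual devices have precedents. Testing with the reciprocal of a positive solution is due to Moser \cite{Mo}, and treating $\log|f|$ as a subsolution is due to Reshetnyak \cite{R}. Our first test function gives the $\log\log$ estimate of Manfredi and Villamor \cite{MV} and Onninen and Zhong \cite{OZ}. Kangasniemi and Onninen \cite[Section 2]{KO} extended that estimate to $|Df|^n\le K\det Df+\Sigma|f|^n$ with $\Sigma\in L^p$, $p>1$, in order to study the topology of $f^{-1}(0)$. Our second test function gives the bound on truncations that is familiar for superharmonic functions \cite{HKM}, and the resulting exponential integrability is of Brezis--Merle type \cite{BM}. The contribution of this note is to combine these devices into a direct proof of Theorem \ref{main}.

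Section 2 provides the multiplier and the associated conservation law. Section 3 contains the estimate for the small values of $f$ and the proof of Theorem \ref{main}.

\section{Preliminaries}
We write $D_r$ for a disk of radius $r$; disks that occur together are concentric. We let $J(\xi_1,\xi_2)=(-\xi_2,\xi_1)$, and $c$ denotes a constant that may change from line to line. We use freely the product and chain rules for Sobolev functions, and the fact that a gradient vanishes a.e.\ on each level set \cite[Chapter 7]{GT}.

We recall the limiting case of the Sobolev embedding \cite{T}; see \cite[Lemmas 7.13 and 7.16, Theorem 7.15]{GT}.

\begin{lemma}[Trudinger]\label{trud}
Let $D$ be a disk and let $E\subset D$ have positive measure. There are $\beta,c>0$, depending only on $D$ and $|E|$, with the following property. If $g\in W^{1,2}(D)$ vanishes on $E$, or if $g\in W^{1,2}_0(D)$, and if $\int_D|\nabla g|^2\le\Lambda$ with $\Lambda>0$, then
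\[
\int_D e^{\beta g^2/\Lambda}\le c .
\]
In particular $\int_De^{s|g|}\le c\,e^{s^2\Lambda/(4\beta)}$ for every $s>0$.
\end{lemma}

Set $V=|B|^2+|C|^2+|d|\in L^{q/2}$. By the H\"older and Sobolev inequalities, the form
\[
a(\varphi,\psi)=\int_D(A\nabla\varphi+\varphi B)\cdot\nabla\psi+(C\cdot\nabla\varphi+d\varphi)\psi
\]
is bounded on $W^{1,2}(D)$, and if $D$ has radius $r$ then
\begin{equation}\label{form}
\int_DV\varphi^2\le\delta\int_D|\nabla\varphi|^2\qquad(\varphi\in W^{1,2}_0(D)),
\end{equation}
with $\delta=c_q\|V\|_{L^{q/2}}\,r^{2-4/q}$. When $\delta$ is small in terms of $K$, this has two standard consequences. First, $a$ is coercive:
\begin{equation}\label{coer}
a(\varphi,\varphi)\ge(K^{-1}-2\sqrt\delta-\delta)\int_D|\nabla\varphi|^2\ge\frac1{2K}\int_D|\nabla\varphi|^2\qquad(\varphi\in W^{1,2}_0(D)).
\end{equation}
Second, solutions of \eqref{eq} in $D$ satisfy Caccioppoli's inequality
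\begin{equation}\label{cacc}
\int_D\eta^2|\nabla u|^2\le c\int_Du^2|\nabla\eta|^2\qquad(\eta\in C_0^\infty(D)).
\end{equation}
Indeed, $a(u,\eta^2u)=0$ and Young's inequality bound the left side by $c_K\int(|\nabla\eta|^2+V\eta^2)u^2$, and the term with $V$ is absorbed by applying \eqref{form} to $\eta u$.

Fix $R_0>0$ such that $\delta$ is this small whenever $r\le3R_0$. From now on $D=D_{3R}\subset\Omega$ with $R\le R_0$.

\begin{lemma}\label{mult}
There is an a.e.\ positive $w\in W^{1,2}(D)$ such that $a(\varphi,w)=0$ for all $\varphi\in W^{1,2}_0(D)$, and
\[
\nabla w/w\in L^2(D),\qquad 1/w\in L^s(D)\quad\text{for all }s<\infty .
\]
\end{lemma}

\begin{proof}
By \eqref{coer} and the Lax--Milgram lemma, the equation has a solution $w\in1+W^{1,2}_0(D)$. For $\varphi=\min(w,0)$ it reads $a(\varphi,\varphi)=0$, so $w\ge0$.

For $\varepsilon>0$ the functions
\[
g=\log\frac{w+\varepsilon}{1+\varepsilon},\qquad \varphi=\frac1{w+\varepsilon}-\frac1{1+\varepsilon}
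\]
belong to $W^{1,2}_0(D)$. Since $\nabla\varphi=-\nabla g/(w+\varepsilon)$ and $|\varphi|\le(w+\varepsilon)^{-1}+1$, the equation $a(\varphi,w)=0$ gives
\begin{align*}
\int_DA\nabla g\cdot\nabla g&=\int_D\varphi B\cdot\nabla w-\frac{w}{w+\varepsilon}\,C\cdot\nabla g+d\varphi w\\
&\le\int_D(|B|+|C|)|\nabla g|+|B||\nabla w|+|d|(1+w).
\end{align*}
Thus $\int_D|\nabla g|^2$ is bounded independently of $\varepsilon$. By Lemma \ref{trud}, so is $\int_De^{-sg}$ for each $s>0$. Let $\varepsilon\to0$ and apply Fatou's lemma.
\end{proof}

The next statement is Green's identity for $u$ and $w$; compare \cite[Section 5]{DW}.

\begin{proposition}\label{green}
If $u$ solves \eqref{eq}, then the field
\[
Y=w(A\nabla u+uB)-u(A^T\nabla w+wC)
\]
belongs to $L^{3/2}(D)$ and is weakly divergence free.
\end{proposition}

\begin{proof}
Both brackets are in $L^2(D)$, and $u,w\in L^6(D)$. For $\zeta\in C_0^\infty(D)$ we have $a(u,\zeta w)=0$ and $a(\zeta u,w)=0$. In the difference, all terms in which $\zeta$ is not differentiated cancel, leaving $\int_DY\cdot\nabla\zeta=0$.
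\end{proof}

\section{Proof of the main Theorem}
Let $u$ solve \eqref{eq}. By Proposition \ref{green}, $JY$ is curl free in the disk $D$. Hence $JY=\nabla h$ for some $h\in W^{1,3/2}(D)$, determined up to an additive constant. Put
\[
v=h/w,\qquad f=(u,v).
\]
By Lemma \ref{mult}, the functions $1/(w+\varepsilon)$ converge to $1/w$ in $W^{1,3/2}(D)$. Since $W^{1,3/2}(D)\subset L^6(D)$, the product $v$ lies in $W^{1,1}(D)$, and
\[
\nabla v=JA\nabla u+u\,J\Big(B-C-A^T\frac{\nabla w}{w}\Big)-v\,\frac{\nabla w}{w}.
\]
With $\sigma=|B|+|C|+(K+1)|\nabla w|/w$ we therefore have
\begin{equation}\label{cr}
|\nabla v-JA\nabla u|\le\sigma|f|\quad\text{a.e.\ in }D,\qquad\sigma\in L^2(D).
\end{equation}
This inequality alone prevents $f$ from being very small on a large set.

\begin{theorem}\label{small}
Let $D=D_{3R}$, and let $u\in W^{1,2}(D)$ and $v\in W^{1,1}(D)$ satisfy \eqref{cr}, where $f=(u,v)$ and $A$ satisfies \eqref{ell}. Unless $f=0$ a.e.\ in $D_R$, there are $c,\alpha>0$ such that
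\begin{equation}\label{sub}
|\{x\in D_R:|f(x)|\le\varepsilon\}|\le c\,\varepsilon^\alpha\qquad\text{for all }\varepsilon>0 .
\end{equation}
\end{theorem}

\begin{proof}
Multiplying $f$ by a constant, we may assume that $E=\{x\in D_R:|f|\ge1\}$ has positive measure. For $T\ge2$ let
\[
\ell=1+\log^+\frac1{|f|}\in[1,\infty],\qquad\ell_T=\min(\ell,T),\qquad U_T=\{\ell<T\}=\{|f|>e^{1-T}\}.
\]
Constants below may depend on $f$, but not on $T$. Write $|\nabla f|^2=|\nabla u|^2+|\nabla v|^2$ and, where $f\ne0$, define
\[
H=\frac{|\nabla f|}{|f|},\qquad X=\frac{J(u\nabla v-v\nabla u)}{|f|^2}.
\]
Thus $X$ is the rotated gradient of the argument of $f$. By \eqref{cr},
\begin{equation}\label{grad}
|\nabla f|^2\le3K^2|\nabla u|^2+2\sigma^2|f|^2 .
\end{equation}
Consequently $|\nabla f|/\max(|f|,e^{1-T})\in L^2(D)$. It follows that $H\in L^2(U_T)$, and that the bounded functions $\ell_T$ and
\[
F=(F_1,F_2)=f/\max(|f|,e^{1-T})
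\]
belong to $W^{1,2}(D)$. We have $\nabla\ell_T=-(u\nabla u+v\nabla v)/|f|^2$ a.e.\ on $\{1<\ell<T\}$, and $\nabla\ell_T=0$ a.e.\ elsewhere. In particular $|X|\le H$ and $|\nabla\ell_T|\le H$ on $U_T$.

\smallskip
\emph{Step 1: a pointwise inequality.} From \eqref{cr} and \eqref{ell},
\[
J\nabla u\cdot\nabla v\ge A\nabla u\cdot\nabla u-\sigma|f||\nabla u|\ge\frac1{2K}|\nabla u|^2-\frac K2\sigma^2|f|^2 .
\]
On $\{1<\ell<T\}$, expanding the product gives $X\cdot\nabla\ell_T=J\nabla u\cdot\nabla v/|f|^2$. So \eqref{grad} yields $H^2\le6K^3X\cdot\nabla\ell_T+5K^4\sigma^2$ there. On $\{\ell=1\}$ we have $|f|\ge1$, and \eqref{grad} yields $H^2\le3K^2|\nabla u|^2+2\sigma^2$. In both cases,
\begin{equation}\label{pt}
H^2\le M\,X\cdot\nabla\ell_T+G\quad\text{a.e.\ on }U_T,
\end{equation}
where $M=6K^3$ and $G=3K^2|\nabla u|^2+5K^4\sigma^2\in L^1(D)$.

\smallskip
\emph{Step 2: the energy inequality.} Let $\eta\in C_0^\infty(D)$ with $0\le\eta\le1$. Let $\psi\in C^1[1,T]$ with $\psi(T)=0$ and $-1\le\psi'\le0$. Put $\varphi=\eta^2\psi(\ell_T)$. Rotated gradients are divergence free, and $\varphi F_1,\varphi F_2\in W^{1,2}_0(D)$, so
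\[
\int_DJ\nabla F_2\cdot\nabla(\varphi F_1)=0=\int_DJ\nabla F_1\cdot\nabla(\varphi F_2).
\]
Subtracting, we find
\[
\int_DJ(F_1\nabla F_2-F_2\nabla F_1)\cdot\nabla\varphi=2\int_D\varphi\,J\nabla F_1\cdot\nabla F_2 .
\]
Outside $U_T$, both $\varphi$ and $\nabla\varphi$ vanish a.e. On $U_T$ we have $F=f/|f|$, so the field on the left is $X$. There $|F|=1$, so $\nabla F_1$ and $\nabla F_2$ are parallel and the right side is zero. Hence $\int_{U_T}X\cdot\nabla\varphi=0$, that is,
\[
\int_{U_T}\eta^2|\psi'(\ell)|\,X\cdot\nabla\ell_T=2\int_{U_T}\eta\,\psi(\ell)\,X\cdot\nabla\eta .
\]
Together with \eqref{pt}, this gives
\begin{equation}\label{energy}
\int_{U_T}\eta^2|\psi'(\ell)|H^2\le2M\int_{U_T}\eta\,\psi(\ell)H|\nabla\eta|+\int_DG .
\end{equation}

\smallskip
\emph{Step 3: the choice $\psi(t)=1/t-1/T$.} Take $\eta=1$ on $D_{2R}$. By \eqref{energy} and the Cauchy--Schwarz inequality, the finite number $I=\int_{U_T}\eta^2H^2/\ell^2$ satisfies $I\le2M\|\nabla\eta\|_{L^2}I^{1/2}+\int_DG$. Thus $I\le c$.

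In particular $\int_{D_{2R}}|\nabla\log\ell_T|^2\le c$. Since $\log\ell_T$ vanishes on $E$, Lemma \ref{trud} with $s=2$ gives $\int_{D_{2R}}\ell_T^2\le c$. Therefore
\begin{equation}\label{L1}
\int_{U_T\cap D_{2R}}H\le I^{1/2}\Big(\int_{D_{2R}}\ell_T^2\Big)^{1/2}\le c .
\end{equation}

\smallskip
\emph{Step 4: the choice $\psi(t)=T-t$.} Now take $\eta$ supported in $D_{2R}$, with $\eta=1$ on $D_R$. By \eqref{energy} and \eqref{L1},
\[
\int_{D_R}|\nabla\ell_T|^2\le cT\int_{U_T\cap D_{2R}}H+\int_DG\le c_1T .
\]
Apply Lemma \ref{trud} on $D_R$ to $g=\ell_T-1$, with $\Lambda=c_1T$. This function vanishes on $E$, and equals $T-1\ge T/2$ where $|f|\le e^{1-T}$. Hence
\[
|\{x\in D_R:|f|\le e^{1-T}\}|\le c\,e^{-\beta(T-1)^2/(c_1T)}\le c\,e^{-\alpha(T-1)},\qquad\alpha=\frac{\beta}{2c_1}.
\]
This is \eqref{sub} for $\varepsilon\le1/e$. For larger $\varepsilon$ it suffices to increase $c$.
\end{proof}

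It remains to transfer flatness from $u$ to its conjugate $v=h/w$.

\begin{lemma}\label{flat}
If the solution $u$ is flat at the center of $D$, then so is $v$, for a suitable choice of the additive constant in $h$.
\end{lemma}

\begin{proof}
Since $u\in L^3(D)$ and $u^2=|u|^{1/2}|u|^{3/2}$, the Cauchy--Schwarz inequality shows that $u^2$ is flat. By \eqref{cacc}, $|\nabla u|^2$ is flat too. In the bound
\[
|\nabla h|\le Kw|\nabla u|+\big(w|B|+w|C|+K|\nabla w|\big)|u|,
\]
the factors multiplying $|\nabla u|$ and $|u|$ are in $L^2(D)$. Hence $\nabla h$ is flat.

Let $h_r$ be the mean of $h$ over $D_r$. For every $N$, the Sobolev--Poincar\'e inequality gives
\[
\|h-h_r\|_{L^2(D_r)}\le c\int_{D_r}|\nabla h|=O(r^{N+1}).
\]
So $|h_s-h_r|=O(r^N)$ for $r/2\le s\le r$. Summing over dyadic scales, we see that $h_r$ has a limit $h_0$ as $r\to0$, and that $|h_r-h_0|=O(r^N)$. Replace $h$ by $h-h_0$. Then $\int_{D_r}|v|\le\|h\|_{L^2(D_r)}\|1/w\|_{L^2(D)}=O(r^N)$.
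\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Z\ne\emptyset$ be the set of points of $\Omega$ at which $u$ is flat. Given $x_0\in Z$, center the disks at $x_0$ and take $R=\min\{R_0,\frac13\operatorname{dist}(x_0,\partial\Omega)\}$. By Lemma \ref{flat} we may assume that $f$ is flat at $x_0$. If $f$ did not vanish a.e.\ in $D_R$, then \eqref{sub} with $\varepsilon=r^{3/\alpha}$ would give
\[
\int_{D_r}|f|\ge r^{3/\alpha}(\pi r^2-cr^3)\qquad(0<r<R),
\]
contradicting flatness. Hence $u=0$ in $D_R$, and $D_R\subset Z$. Since $R$ is a positive continuous function of $x_0\in\Omega$, the set $Z$ is both open and relatively closed. So $Z=\Omega$, and $u$ vanishes near every point of $\Omega$.
\end{proof}

\textbf{Concluding Remark.} Hypothesis \eqref{lot} served only to ensure that $\int_DVg^2\le c\|g\|_{W^{1,2}(D)}^2$ and that \eqref{form} holds with small $\delta$. The first property follows from \eqref{form} on a larger disk, by extension. The same proof therefore works whenever \eqref{form} holds, with $\delta$ small in terms of $K$, on all disks of some fixed radius.

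This is the case if merely $V\log(1+V)\in L^1(\mathbb{R}^2)$. To see it, let $\varphi\in W^{1,2}_0(D)$ with $\|\nabla\varphi\|_{L^2}=1$. By Lemma \ref{trud} and scaling, $\int_De^{\beta\varphi^2}\le c|D|$ with absolute constants. Integrating $\beta V\varphi^2\le V\log(1+V)+e^{\beta\varphi^2}$ over $D$ then shows that $\delta\to0$ uniformly as $|D|\to0$. For potentials that are only in $L^1$, unique continuation can fail \cite{KN}.

\end{document}
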